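# Real space renormalization group for the Ising spin glass. The lower critical dimensionality of hierarchical graphs exceeds 5/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-sided bounds are derived for the real space renormalization group of the Ising spin glass with symmetric unimodal couplings. They apply to hierarchical graphs whose chain lengths and branching numbers may change from level to level, and hence to any real dimensionality $D>1$. No such graph with $D\le5/2$ has spin glass order at a positive temperature, while an explicit graph with $D<2.5265$ has it. The proofs are analytic.

## I. Introduction

The purpose of this paper is to locate, with proof, the dimensionality at which spin glass order first appears in the real space renormalization group (RSRG).

The Migdal–Kadanoff RSRG [1] is exact on hierarchical graphs [2], which are built by joining $n$ links into a chain and $m$ chains in parallel. When couplings have random signs, a parallel connection increases their typical size by a factor $\sqrt m$. A chain decreases it, being no stronger than its weakest link. The balance of these effects fixes the lower critical dimensionality $D_l$. The difficulty is that the loss in a chain depends on the whole distribution of couplings, which changes at every step.

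Samukhin [3] wrote the RSRG as equations for this distribution and continued them to infinitesimal rescaling, in order to reach arbitrary real $D$. He expressed the free energy and the moments of the pair correlator through their solution. The equations were left unsolved, and the value $D_l=2.4929\ldots$ was announced without derivation.

Other estimates lie nearby. Southern and Young [4] treated the distribution as Gaussian, and corrections for large $m$ were considered in [5]. Numerical work on hierarchical graphs gave values close to $2.5$ [6] and $2.520$ [7]. For Euclidean lattices $5/2$ was proposed in [8,9].

Rigorous results have been far from this threshold. Collet and Eckmann [10] proved order for $n=2$ and very large $m$. Pei [11] proved it for $n=2$, $m\ge4$, and, with computer assistance, for Gaussian couplings and $m=3$, that is, $D\approx2.585$. Okuyama and Ohzeki [12] excluded order for $\pm J$ couplings on certain graphs with even $m$, leaving continuous distributions open.

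Here it is proved that

$$2.5002\le D_l<2.5265\tag{1}$$

for the whole class of graphs defined below. The main new step is the observation that the zero-temperature RSRG preserves mixtures of centred Gaussians and, on this class, preserves inequalities between characteristic functions. The functional flow can then be bounded from both sides by flows of two numbers.

Section II defines the model and states the results. Section III develops the comparison method and proves them. Section IV is a summary. Explicit integrals and arithmetic are placed in two Appendices.

## II. Statistical mechanics on a hierarchical graph

### A. Definitions

Fix any integers $n_l,m_l\ge2$, $l=0,1,\dots$. The graph $H_0$ is a single link. The graph $H_{l+1}$ consists of $m_l$ parallel chains, each made of $n_l$ copies of $H_l$. The length, the cross-section and the dimensionality are

$$L_l=\prod_{j<l}n_j,\qquad A_l=\prod_{j<l}m_j,\qquad D=1+\lim_{l\to\infty}\frac{\ln A_l}{\ln L_l}.$$

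The limit is assumed to exist whenever $D$ is mentioned. Every real $D>1$ is realized by suitable sequences.

The Hamiltonian is $-\sum J_{ij}\sigma_i\sigma_j$, summed over links, with $\sigma_i=\pm1$. The couplings are independent copies of a variable $J$ that is *symmetric unimodal*: it has an even density, nonincreasing in $|J|$, and possibly an atom at zero. Call this class $\mathcal U$. It contains the Gaussian and the uniform laws.

Summation over internal spins gives effective couplings $K^{(l)}$ of $H_l$ and $\tilde K^{(l)}$ of a chain [3]:

$$K^{(0)}=\frac JT,\qquad \tanh\tilde K^{(l)}=\prod_{i=1}^{n_l}\tanh K_i^{(l)},\qquad K^{(l+1)}=\sum_{j=1}^{m_l}\tilde K_j^{(l)}.\tag{2}$$

Subscripts label independent copies.

### B. Correlator moments

Let $\sigma,\sigma'$ be the end spins of a copy of $H_l$ inside $H_N$, $N\ge l$. Write $\mathbb E$ for the configuration average and put $\mathcal Q_q(L_l)=\mathbb E\langle\sigma\sigma'\rangle^q$. Odd moments vanish. *Order* means that $\mathcal Q_2(L_l)$ does not tend to zero, and $D_l$ is the infimum of the dimensionalities of graphs that have order at some $T>0$. The following statements hold uniformly in $N$ and in the choice of the copy.

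**Theorem 1.** Let $J\in\mathcal U$ have finite variance. For all sequences $n_l,m_l\ge2$, all $T>0$ and all $q\ge1$,

$$\mathcal Q_{2q}(L_l)\le5\,\frac{\mathbb EJ^2}{T^2}\left(\frac{A_l}{L_l^{1.5002}}\right)^{33/32}.\tag{3}$$

In particular, there is no order if $D<2.5002$.

**Theorem 2.** Let $J\in\mathcal U$ have no atom at zero. Let $n_l=2$, and let $m_l=2$ when $l$ is divisible by 10 and $m_l=3$ otherwise, so that

$$D=1.1+0.9\log_23<2.5265 .$$

At all sufficiently low $T>0$, $\mathcal Q_{2q}(L_l)\to1$ for every $q\ge1$. The same holds if any of the $m_l$ are increased, so order occurs at every larger real $D$.

Both theorems reduce to statements about $K^{(l)}$. Indeed,

$$\langle\sigma\sigma'\rangle=\tanh\big(K^{(l)}+K^{\rm ext}\big),\tag{4}$$

where $K^{\rm ext}$ is the effective coupling through the rest of the graph and is independent of $K^{(l)}$. If $N>l$, one end of our copy is an inner vertex of a chain, so the rest of the graph reaches it only through one neighbouring copy of $H_l$. Hence $|K^{\rm ext}|$ is at most the modulus of that copy's coupling, and

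$$\mathcal Q_{2q}(L_l)\le2\,\mathbb E\big(K^{(l)}\big)^2.\tag{5}$$

## III. Real space renormalization group

Put $x\wedge y=\operatorname{sgn}(xy)\min(|x|,|y|)$. This is the zero-temperature rule for two links in series. The exact rule (2) gives a number of the same sign, whose modulus is smaller by at most $\frac12\ln2$. For independent copies of $X$ write

$$\mathsf S_nX=X_1\wedge\dots\wedge X_n,\qquad \mathsf P_mX=X_1+\dots+X_m.$$

Throughout, $G$ is a standard Gaussian variable, $\varphi$ is its density, and $\Psi(x)=\Pr(|G|>x)$.

### A. Unimodal distributions

Write $X\le_pY$ if $\Pr(|X|>x)\le\Pr(|Y|>x)$ for all $x\ge0$. This is Birnbaum's peakedness order [13]. The next lemma was proved for this recursion by Pei [11]; a proof is included for completeness.

**Lemma 1.** Sums and both series rules, applied to independent variables, preserve $\mathcal U$ and are monotone on it for $\le_p$.

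*Proof.* The laws in $\mathcal U$ are exactly the mixtures of uniform laws on intervals $[-a,a]$ [14]. It therefore suffices to check invariance for uniform inputs. A sum has a trapezoidal density, and $\wedge$ has a convex tail function.

For the exact series rule, $z=-\ln\tanh|K|$ is additive and $|dK/dz|=1/(2\sinh z)$. With $z_i=-\ln\tanh a_i$, the density of the resulting $|K|$ is

$$\frac{\sinh z}{2a_1a_2}\int_{z_1}^{z-z_2}\frac{dy}{\sinh y\,\sinh(z-y)}=\frac1{2a_1a_2}\ln\frac{\sinh(z-z_1)\sinh(z-z_2)}{\sinh z_1\sinh z_2}$$

for $z>z_1+z_2$, and zero otherwise. It increases with $z$, so it decreases with $|K|$.

Both series rules are increasing in the moduli of their inputs. For sums, replace one term at a time and use the fact that, for $Z\in\mathcal U$,

$$\Pr(|x+Z|\le h)\ \text{ is even in $x$ and nonincreasing in } |x|.\tag{6}$$

∎

### B. Gaussian mixtures

Let $\mathcal G\subset\mathcal U$ consist of the variables $X=\sqrt V\,G$, with $V\ge0$ independent of $G$. Their characteristic functions are $\Phi_X(\xi)=\mathbb Ee^{-\xi^2V/2}$. For $X,Y\in\mathcal G$, write $X\le_FY$ if $\Phi_X\ge\Phi_Y$ everywhere.

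**Lemma 2.** Sums and $\wedge$, applied to independent variables, preserve $\mathcal G$ and are monotone on it for $\le_F$.

*Proof.* For sums, the variables $V$ add and the positive functions $\Phi$ multiply.

For $\wedge$, use Craig's formula [15],

$$\Psi(y)=\frac2\pi\int_0^{\pi/2}e^{-y^2/(2\sin^2\phi)}\,d\phi .$$

It shows that every $Y\in\mathcal G$ satisfies $\Pr(|Y|>y)=\mathbb Ee^{-Wy^2/2}$ for $y>0$, with some random $W\in(0,\infty]$. If $X,Y$ are Gaussian with densities $f_X,f_Y$, then $X\wedge Y$ has the density

$$f_X(x)\Pr(|Y|>|x|)+f_Y(x)\Pr(|X|>|x|).$$

This is a positive mixture of centred Gaussian functions. Conditioning on the variances gives invariance of $\mathcal G$.

For monotonicity, take $\xi>0$ and start from

$$1-\Phi_{X\wedge Y}(\xi)=\mathbb E\int_0^{|X|}\xi\sin(\xi y)\,e^{-Wy^2/2}\,dy .$$

Let $\varphi_W$ be the centred Gaussian density of variance $W$, with $\varphi_\infty=0$. Then

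$$e^{-Wy^2/2}\sin\xi y=\int_0^\infty\big[\varphi_W(\eta-\xi)-\varphi_W(\eta+\xi)\big]\sin\eta y\;d\eta .$$

Integration over $y$ gives

$$1-\Phi_{X\wedge Y}(\xi)=\int_0^\infty\frac\xi\eta\,\mathbb E\big[\varphi_W(\eta-\xi)-\varphi_W(\eta+\xi)\big]\,\big[1-\Phi_X(\eta)\big]\,d\eta .\tag{7}$$

The kernel is nonnegative. So $X\wedge Y$ is monotone in $X$, and by symmetry in $Y$. ∎

Write $X\preceq Y$ if $X$ and $Y$ are joined by a finite sequence of relations, each either $\le_p$ within $\mathcal U$ or $\le_F$ within $\mathcal G$. By the two lemmas, $\mathsf S_n$ and $\mathsf P_m$ preserve $\preceq$. Also $X\preceq Y$ implies $\mathbb EX^2\le\mathbb EY^2$; for $\le_F$, let $\xi\to0$ in $2(1-\Phi)/\xi^2$. Finally, Lemma 1 and Eq. (2) give, at every temperature,

$$K^{(l+1)}\preceq\mathsf P_{m_l}\mathsf S_{n_l}K^{(l)}.\tag{8}$$

### C. Reduction to two parameters

Two families of test variables in $\mathcal G$ will be used, both of unit variance:

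- $Y_u$, for $0\le u\le1$, has $V=1\pm\sqrt u$ with equal probabilities.
- $Z_p$, for $0<p\le1$, has $V=1/p$ with probability $p$ and $V=0$ otherwise.

For $X=\sqrt V\,G$ put

$$\mu_k=\mathbb EV^k=\frac{\mathbb EX^{2k}}{(2k-1)!!},\qquad \kappa_k=\mathbb E\Big(\frac V{\mu_1}-1\Big)^k .$$

The following is a case of the classical extremal property of quadrature formulas [16].

**Lemma 3.**

(a) Always $X\le_F\sqrt{\mu_1}\,G$. If $u\le\kappa_2$ and $\kappa_3\le\sqrt u\,(\kappa_2-u)$, then $X\le_F\sqrt{\mu_1}\,Y_u$.

(b) If $p\le\mu_1^2/\mu_2$, then $\sqrt{\mu_1}\,Z_p\le_FX$.

*Proof.* Normalize $\mu_1=1$ and let $f(V)=e^{-zV}$, $z>0$. The first claim is Jensen's inequality.

For the second, put $\delta=V-1$ and interpolate $f$ with double nodes at $\delta=\pm\sqrt u$. The interpolating cubic is

$$\ell(\delta)+c_2(\delta^2-u)+c_3(\delta^2-u)(\delta-\sqrt u),$$

where $\ell$ is the chord through the nodes. The divided differences satisfy $c_2\ge0\ge c_3$, and the cubic lies below $f$ because $f''''\ge0$. Hence

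$$\mathbb Ef\ge\ell(0)+c_2(\kappa_2-u)+c_3\big[\kappa_3-\sqrt u(\kappa_2-u)\big]\ge\ell(0).$$

The right side is the mean of $f$ for $Y_u$.

For (b), interpolate $f$ with a simple node at $V=0$ and a double node at $V=1/p$. This quadratic has a nonnegative leading coefficient, and it lies above $f$ on $V\ge0$ because $f'''\le0$. Since $\mathbb EV^2\le1/p$, its mean is at most the mean of $f$ for $Z_p$. ∎

Part (a), with $\kappa_3=0$, gives

$$\mathsf P_mY_u\le_F\sqrt m\;Y_v\qquad\text{for every } v\le u/m.\tag{9}$$

For chains, put $g_n=\mathbb E(\mathsf S_nG)^2$. In particular, $g_2=1-2/\pi$.

**Lemma 4.** For $0\le v\le0.09$ we have $\mathsf S_nY_v\preceq\sqrt\rho\;Y_u$, with the following values.

| $n$ | $\rho$ | $u$ |
|---|---|---|
| $2$ | $g_2(1-0.4379\,v)$ | $0.1448+0.54\,v$ |
| $3,4$ | $g_n\big[1-\frac34(1-\frac1n)v\big]$ | $0.18$ |
| $\ge5$ | $g_n\big[1-\frac34(1-\frac1n)v\big]$ | $0$ |

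The proof is in Appendix A.

Keeping only the Gaussian comparison in Lemma 3(a) would show that the variance grows by at most $mg_n$ per level. Thus the approximation of [4] is a rigorous bound, which for $n=2$ excludes order below $1-\log_2g_2\approx2.46$. To pass $5/2$ one needs the parameter $v$. Each chain makes the distribution non-Gaussian, and this increases the loss in the next chain.

### D. Absence of order: proof of Theorem 1

Write $J=aU$, with $U$ uniform on $[-1,1]$ and $a\ge0$ independent of it, so that $\mathbb Ea^2=3\,\mathbb EJ^2$. Convexity of $\Psi$ gives $U\le_p\sqrt{2/\pi}\,G$. By Lemma 3(a),

$$K^{(0)}\preceq\sqrt{w_0}\,Y_0,\qquad w_0=\frac{6\,\mathbb EJ^2}{\pi T^2}.$$

Suppose that $K^{(l)}\preceq\sqrt{w_l}\,Y_{v_l}$ with $v_l\le0.09$. Take $\rho,u$ from Lemma 4 with $n=n_l$ and $v=v_l$. By Eqs. (8) and (9), the same relation holds at level $l+1$ with

$$w_{l+1}=m_l\,\rho\,w_l,\qquad v_{l+1}=\min\{0.09,\;u/m_l\}.\tag{10}$$

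Appendix B verifies that, for all integers $n,m\ge2$ and all $0\le v\le0.09$,

$$-\ln\rho+0.534\,(v'-v)+\tfrac1{32}\ln m\ \ge\ 1.5471\ln n,\qquad v'=\min\{0.09,\,u/m\}.\tag{11}$$

Consequently $\ln w_l-0.534\,v_l$ increases in one step by at most $\frac{33}{32}\ln m_l-1.5471\ln n_l$. Summing over levels from $v_0=0$,

$$\mathbb E\big(K^{(l)}\big)^2\le w_l\le1.05\,w_0\,A_l^{33/32}L_l^{-1.5471}.\tag{12}$$

Since $1.5471>\frac{33}{32}\cdot1.5002$, Eqs. (5) and (12) give Eq. (3). ∎

### E. Existence of order: proof of Theorem 2

#### 1. Growth at zero temperature

One period of the graph acts on chain couplings at $T=0$ as

$$\mathsf R=(\mathsf S_2\mathsf P_3)^9\,\mathsf S_2\mathsf P_2 .$$

The variable $\mathsf P_mZ_p$ has $V=\nu/p$, where $\nu$ is binomial with parameters $m,p$. Hence $\mathsf S_2\mathsf P_mZ_p$ has $\mu_k=\Gamma_k/p^k$, where

$$\Gamma_k=\sum_{i,j=1}^m\Pr(\nu=i)\Pr(\nu=j)\,M_k(i,j).$$

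The functions $M_k$ are given in closed form in Appendix A.1. Substitution gives:

| $m$ | $p$ | $\Gamma_1$ | $\Gamma_2$ | $\mu_1$ exceeds | $\mu_1^2/\mu_2$ exceeds |
|---|---|---|---|---|---|
| 2 | 0.82 | 0.55537 | 0.39567 | 0.6772 | 0.779 |
| 3 | 0.779 | 0.80542 | 0.80168 | 1.0339 | 0.809 |
| 3 | 0.809 | 0.84428 | 0.86805 | 1.0436 | 0.82 |
| 3 | 0.82 | 0.85851 | 0.89312 | 1.0469 | 0.825 |

Apply Lemmas 2 and 3(b), using each of the first three rows once and the last row seven times. Since

$$0.6772\cdot1.0339\cdot1.0436\cdot1.0469^7>1.007$$

and $Z_{0.82}\le_FZ_{0.825}$, iteration gives

$$1.007^{k/2}\,Z_{0.825}\ \le_F\ X_k:=\mathsf R^kZ_{0.82},\qquad k\ge1.\tag{13}$$

It follows that

$$\mathbb Ee^{-\xi^2X_k^2/2}=\mathbb E\,\Phi_{X_k}(\xi G)\le0.175+(1+1.007^k\xi^2)^{-1/2}.$$

Markov's inequality with $\xi=k^{-2}$ then yields $\limsup_k\Pr(|X_k|\le3k)\le0.175$.

#### 2. Positive temperature

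Let $Z^{[k]}\in\mathcal U$ be $Z_{0.82}$ with all values of modulus above $k$ replaced by zero. The variable $X_k$ depends on exponentially many inputs. Each exceeds $k$ in modulus with probability at most $e^{-0.41k^2}$, so the truncation changes $X_k$ with a probability tending to zero. We can therefore fix $k$ such that

$$\Pr\big(|\mathsf R^kZ^{[k]}|>3k\big)\ge0.82 .$$

Suppose that $X\in\mathcal U$ and $\Pr(|X|>a)\ge0.82$. Then $(a/k)Z^{[k]}\le_pX$, because the left side is bounded by $a$ and is nonzero with probability at most $0.82$. Lemma 1 and homogeneity give $\Pr(|\mathsf R^kX|>3a)\ge0.82$.

On the same inputs, $10k$ exact steps differ from $\mathsf R^k$ by at most a constant $C>0$ depending only on $k$. This is because sums and $\wedge$ are Lipschitz, and each series connection introduces an error of at most $\frac12\ln2$. So for $a\ge C$,

$$\Pr\big(|\tilde K^{(10kj)}|>a\big)\ge0.82\quad\Longrightarrow\quad\Pr\big(|\tilde K^{(10k(j+1))}|>2a\big)\ge0.82 .\tag{14}$$

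As $J$ has no atom at zero, the hypothesis holds for $j=0$ and $a=C$ at all sufficiently low $T$.

#### 3. Saturation of the correlator

Define

$$\varepsilon_r=\sup_h\,\limsup_{j\to\infty}\Pr\big(|\tilde K^{(10kj+r)}|\le h\big).$$

By Eq. (14), $\varepsilon_0\le0.18$. A law in $\mathcal U$ has density at most $1/(2h')$ outside $[-h',h']$. Therefore, for $m=2,3$,

$$\Pr(|\mathsf P_mX|\le h)\le\Pr(|X|\le h')^2+3h/h'.$$

A chain of two links can have modulus at most $h$ only if one link has modulus at most $h+1$. Letting $h'\to\infty$ after the limit in $j$, we get $\varepsilon_{r+1}\le2\varepsilon_r^2$. Since $\varepsilon_{r+10k}=\varepsilon_r$ and $2\varepsilon_0<1$, all the $\varepsilon_r$ vanish.

Thus $|\tilde K^{(l)}|\to\infty$ in probability. By Eq. (6), adding an independent variable to one in $\mathcal U$ can only decrease $\Pr(|\cdot|\le h)$. So $|K^{(l)}|$ and $|K^{(l)}+K^{\rm ext}|$ also tend to infinity in probability, and Eq. (4) gives $\mathcal Q_{2q}\to1$. By the same remark and Lemma 1, increasing any $m_l$ increases all later couplings in the order $\le_p$. ∎

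## IV. Conclusions

For every symmetric unimodal density of finite variance, the following have been established.

1. The lower critical dimensionality of hierarchical graphs satisfies Eq. (1). It is neither $5/2$ nor $2.4929$. The latter number may describe the analytically continued equations of [3], but it is not the threshold for the graphs from which they were obtained.

2. Correlator moments can be bounded at any real $D$ without solving the functional equations. By Eq. (12), the root mean square effective coupling is at most $L^{\alpha+o(1)}$ with $\alpha=\frac{33}{64}(D-2.5002)$.

3. The lowest dimensionality with proved order is reduced from $2.585$ [11] to below $2.5265$, without computer assistance.

The exact value of $D_l$ within (1) remains open. The results do not cover $\pm J$ couplings or Euclidean lattices. Nor do they cover the graphs of Atalay and Berker [17], who choose a cell of 9 or 27 links at random for each link and report $D_l=2.431$. That number is an average of the dimensionalities 2 and 3. The mean number of links per cell at their threshold corresponds to $\log_3(9+18\cdot0.431)\approx2.57$.

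## Appendix A. Series connection of Gaussian mixtures

### 1. Two Gaussian variables

Let $M_k(a,b)$ be the moment $\mu_k$ of $\sqrt a\,G_1\wedge\sqrt b\,G_2$. In polar coordinates, with $\tan\theta=\sqrt{b/a}$,

$$M_k(a,b)=\frac{2^{k+1}k!}{\pi(2k-1)!!}\left[a^k\int_0^\theta\sin^{2k}\phi\,d\phi+b^k\int_0^{\pi/2-\theta}\sin^{2k}\phi\,d\phi\right].$$

This is homogeneous of degree $k$. Take $a,b=1\pm s$, and put $s=\sin\omega$, $c=\cos\omega$, $v=s^2$. Then $\theta=\pi/4-\omega/2$, and

$$\begin{aligned}M_1&=1-\tfrac2\pi(\omega s+c),\\ M_2&=1+v-\tfrac4{3\pi}\big[3\omega s+c(2+v)\big],\\ M_3&=1+3v-\tfrac2{15\pi}\big[15\omega s(3+v)+c(22+41v-3v^2)\big].\end{aligned}\tag{A1}$$

The values needed in Section III.E, rounded to six decimals, are:

| $(i,j)$ | $(1,1)$ | $(1,2)$ | $(1,3)$ | $(2,3)$ |
|---|---|---|---|---|
| $M_1$ | 0.363380 | 0.491510 | 0.564009 | 0.876512 |
| $M_2$ | 0.151174 | 0.274812 | 0.358693 | 0.877591 |

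The others follow from symmetry and $M_k(i,i)=i^kM_k(1,1)$.

### 2. Lemma 4 for $n=2$

Averaging (A1) over the four pairs of variances gives, for $\mathsf S_2Y_v$,

$$\begin{aligned}\mu_1&=1-\tfrac1\pi(1+\omega s+c),\\ \mu_2&=1+v-\tfrac1{3\pi}\big[4+4v+6\omega s+c(4+2v)\big],\\ \mu_3&=1+3v-\tfrac1{15\pi}\big[22+66v+15\omega s(3+v)+c(22+41v-3v^2)\big].\end{aligned}$$

For $v\le0.09$, the Taylor series, with geometric bounds on their tails, give

$$\tfrac3{40}v^3\le\omega s-v-\tfrac16v^2\le\tfrac2{25}v^3,\qquad \tfrac1{16}v^3\le1-\tfrac12v-\tfrac18v^2-c\le\tfrac1{15}v^3 .$$

Hence the bracket in $\mu_2$ is at most $8+10v-\frac12v^2$, and the bracket in $\mu_3$ is at least $44+141v-\frac{15}4v^2$. Also

$$0.34<\mu_1\le g_2-\frac v{2\pi}\le g_2(1-0.4379v).$$

In decimals,

$$\begin{aligned}\mu_1&\le f_1:=0.363381-0.15915v,\\ \mu_2&\ge f_2:=0.151173-0.06104v+0.053v^2,\\ \mu_3&\le f_3:=0.066292+0.0079v+0.08v^2 .\end{aligned}$$

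Expanding the polynomials,

$$f_2-(1.1448+0.54v)f_1^2\ge7\cdot10^{-6}+6\cdot10^{-5}v+0.08v^2>0,$$

so $\kappa_2\ge0.1448+0.54v$. The function $2x^3-3f_2x$ increases for $x\ge0.34$. Therefore

$$\mu_1^3\kappa_3\le f_3-3f_1f_2+2f_1^3\le-0.00254+0.0206v+0.05v^2<0 .$$

Lemma 3(a) now gives the first row of Lemma 4.

### 3. Lemma 4 for $n\ge3$

Condition on the variances $V_1,\dots,V_n$ of the links, and put

$$\hat V=\Big(\frac1n\sum_iV_i^{-1/2}\Big)^{-2}.$$

Since $\Psi$ is log-concave, $\prod_i\Psi(xV_i^{-1/2})\le\Psi(x\hat V^{-1/2})^n$. The characteristic function of $\sqrt w\,\mathsf S_nG$ is convex in $w$ by Lemma 2. Hence

$$\mathsf S_nY_v\ \le_p\ \sqrt{\hat V}\;\mathsf S_nG\ \le_F\ \sqrt{\mathbb E\hat V}\;\mathsf S_nG .$$

In the notation of A.1, $V_i^{-1/2}=y(1\pm t)$, with $t=\tan(\omega/2)$ and $y^{-2}=2c^2/(1+c)$. If $\zeta$ is the mean of $n$ independent random signs, then

$$\mathbb E\hat V=y^{-2}\sum_{k\ge0}(2k+1)t^{2k}\,\mathbb E\zeta^{2k}.$$

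For $n=1$ this equals $\mathbb EV=1$. In general $\mathbb E\zeta^{2k}\le1/n$ for $k\ge1$. So

$$\mathbb E\hat V\le1-\Big(1-\frac1n\Big)(1-y^{-2}),\qquad 1-y^{-2}=v\,\frac{1+2c}{(1+c)^2}\ge\frac34v .$$

It remains to show that $\mathsf S_nG\le_F\sqrt{g_n}\,Y_u$. For $n\ge5$, where $u=0$, this is the first claim of Lemma 3(a). For $n=3,4$ we need three moments. Put

$$e_k=\mathbb E(\mathsf S_nG)^{2k},\qquad I_k=\int_0^\infty x^{2k-1}\varphi^2\Psi^{n-2}dx,\qquad B_k=\int_0^\infty x^{2k}\varphi^3\Psi^{n-3}dx .$$

Integration by parts gives, for $k\ge1$,

$$\begin{aligned}e_k&=(2k-1)e_{k-1}-4n(n-1)I_k,\\ I_k&=\tfrac1{4\pi}\delta_{k1}+(k-1)I_{k-1}-(n-2)B_{k-1},\\ 3B_k&=(2k-1)B_{k-1}-2(n-3)\int_0^\infty x^{2k-1}\varphi^4\Psi^{n-4}dx .\end{aligned}$$

Let $\tau=1/(\pi\sqrt3)$. Then $4B_0/\tau$ is the probability that $n-3$ independent copies of $|G|$ all exceed one further copy divided by $\sqrt3$. For $n=3,4,5$ these solid-angle probabilities are $1$, $\frac23$ and $\frac13+\frac2\pi\arcsin\frac14$. We obtain:

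| | $n=3$ | $n=4$ |
|---|---|---|
| $e_1=g_n$ | $1-\frac6\pi+6\tau\approx0.192798$ | $1-\frac{12}\pi+16\tau\approx0.120702$ |
| $e_2$ | $3-\frac{24}\pi+26\tau$ | $3-\frac{48}\pi+\frac{208}3\tau-\frac4{\pi^2}$ |
| $e_3$ | $15-\frac{132}\pi+148\tau$ | $15-\frac{264}\pi+\frac{1184}3\tau-\frac{34}{\pi^2}$ |
| $\kappa_2$ | $>0.24$ | $>0.31$ |
| $\kappa_3$ | $<0$ | $<0.01$ |

Both columns satisfy Lemma 3(a) with $u=0.18$. This completes the proof of Lemma 4. ∎

The same formulas give

$$g_5=1-\frac{20}\pi+60\tau\Big(\frac13+\frac2\pi\arcsin\frac14\Big)<0.0831 .\tag{A2}$$

## Appendix B. Verification of Eq. (11)

Denote the left side of Eq. (11) by $F$.

**Case $n=2$.** The right side is less than $1.07237$, and $-\ln\rho\ge1.0123+0.4379v$. If $v'=0.09$, then

$$F\ge1.0123-0.0961\cdot0.09+0.534\cdot0.09+\tfrac1{32}\ln2>1.0733 .$$

Otherwise,

$$F\ge1.0123+\frac{0.07732}m+\frac{\ln m}{32}+\Big(\frac{0.28836}m-0.0961\Big)v .$$

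For $m=2,3$ the coefficient of $v$ is positive, giving $F>1.0726$ and $F>1.07240$, respectively. For $m\ge4$ the minimum is at $v=0.09$. The resulting expression increases with $m$ and exceeds $1.0727$ at $m=4$.

**Cases $n=3,4$.** Here $v'=0.18/m$, and $0.534v'+\frac1{32}\ln m>0.066$ for every $m\ge2$. Therefore

$$\begin{aligned}n=3:&\quad F>1.6461-0.034\cdot0.09+0.066>1.70>1.5471\ln3,\\ n=4:&\quad F>2.1144+0.066>2.15>1.5471\ln4 .\end{aligned}$$

**Cases $n\ge5$.** Since $\frac34(1-\frac1n)>0.534$, we have $F\ge-\ln g_n+\frac1{32}\ln2$. For $n=5$, Eq. (A2) gives $F>2.50>1.5471\ln5$.

For $n\ge6$, use the convexity of the Gaussian hazard rate $-\Psi'/\Psi$ [18]. Its tangent at zero gives $\Psi(x)\le e^{-y-y^2/2}$, where $y=\sqrt{2/\pi}\,x$. Hence

$$g_n\le\pi\int_0^\infty y\,e^{-n(y+y^2/2)}dy=\frac\pi n\Big[1-\sqrt n\,R(\sqrt n)\Big],$$

where $R(x)=\int_0^\infty e^{-xt-t^2/2}dt$ is Mills' ratio. The fourth convergent of Laplace's continued fraction gives $R(x)\ge(x^3+5x)/(x^4+6x^2+3)$. Thus

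$$g_n\le\frac{\pi(n+3)}{n(n^2+6n+3)}\le\frac{\pi}{n(n+7/3)} .$$

At $n=6$ this yields $F>2.788>1.5471\ln6$. The difference $\ln[n(n+7/3)]-1.5471\ln n$ increases for $n\ge6$, which covers all remaining $n$. ∎

## References

[1] A. A. Migdal, Sov. Phys. JETP **42**, 743 (1976); L. P. Kadanoff, Ann. Phys. **100**, 359 (1976).

[2] A. N. Berker and S. Ostlund, J. Phys. C **12**, 4961 (1979).

[3] A. N. Samukhin, arXiv:1702.04097 (2017).

[4] B. W. Southern and A. P. Young, J. Phys. C **10**, 2179 (1977).

[5] J.-P. Bouchaud, F. Krzakala and O. C. Martin, Phys. Rev. B **68**, 224404 (2003).

[6] C. Amoruso, E. Marinari, O. C. Martin and A. Pagnani, Phys. Rev. Lett. **91**, 087201 (2003).

[7] M. Demirtaş, A. Tuncer and A. N. Berker, Phys. Rev. E **92**, 022136 (2015).

[8] S. Franz, G. Parisi and M. A. Virasoro, J. Physique I **4**, 1657 (1994).

[9] S. Boettcher, Phys. Rev. Lett. **95**, 197205 (2005).

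[10] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[11] Y. R. Pei, arXiv:2609.38220 (2026).

[12] M. Okuyama and M. Ohzeki (2026), as summarized in Sec. 1.1 of Ref. [11].

[13] Z. W. Birnbaum, Ann. Math. Statist. **19**, 76 (1948).

[14] S. Dharmadhikari and K. Joag-Dev, *Unimodality, Convexity, and Applications* (Academic Press, 1988).

[15] J. W. Craig, Proc. IEEE MILCOM '91, p. 571 (1991).

[16] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, 1966).

[17] B. Atalay and A. N. Berker, arXiv:1809.06029 (2018).

[18] M. R. Sampford, Ann. Math. Statist. **24**, 130 (1953).
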